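\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Energy profiles for the Boussinesq equation]{Sharp kinetic energy profiles for H\"older continuous weak solutions of the 2d Boussinesq equation with diffusive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
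We determine the positive kinetic energy profiles of H\"older continuous periodic weak solutions of the 2d Boussinesq equation with diffusive temperature. Let $0<\beta<\frac13$, and let the initial temperature be bounded, stratified and of mean zero. Then a positive function $e(t)$ is the kinetic energy of a solution with $v\in C^\beta([0,1]\times\T^2)$ if and only if $e\in C^{2\beta/(1-\beta)}$. For Lipschitz $e$ we construct a solution with modulus of continuity
\[
h^{1/3}\exp\big(B\sqrt{|\log h|}\big).
\]
Non-stratified temperatures of mean zero are allowed when $e$ lies above a threshold, and some threshold is then necessary. Already for the Euler equation, these results sharpen theorems of De Rosa--Tione and of Isett.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the 2d Boussinesq equation with diffusive temperature,
\begin{equation}\label{e:B}
\begin{cases}
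\partial_tv+\dv(v\otimes v)+\nabla p=\theta e_2,\\
\dv v=0,\\
\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=0,\qquad\theta|_{t=0}=\theta^0,
\end{cases}
\end{equation}
on $[0,1]\times\T^2$, where $\T^2=(\R/2\pi\Z)^2$ and $e_2=(0,1)$. The unknowns are the velocity $v$, the pressure $p$ and the temperature $\theta$. The system is a basic model of flows driven by buoyancy (see \cite{Ma}), and for $\theta^0=0$ it is the incompressible Euler equation.

We always take $\theta^0\in L^\infty(\T^2)$. By a weak solution we mean a triple with
\[
v\in C([0,1]\times\T^2),\quad p\in L^2((0,1)\times\T^2),\quad\theta\in C([0,1];L^2)\cap L^2(0,1;H^1)
\]
which satisfies \eqref{e:B} in distributions. Its kinetic energy is $\int_{\T^2}|v(t,x)|^2dx$.

For the Euler equation, Onsager predicted that $\frac13$ is the critical H\"older exponent for conservation of energy. Conservation above $\frac13$ was proved by Constantin, E and Titi \cite{CET}. Below $\frac13$, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS} led, through \cite{BDIS} and other works, to Isett's non-conservative solutions in three dimensions \cite{Is18}. Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDSV} then prescribed any smooth positive energy. In two dimensions every fixed exponent below $\frac13$ was reached by Giri and Radu \cite{GR}, and dissipative solutions of that regularity are due to Du, Li and Ye \cite{DLY}.

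Two finer questions have been studied in three dimensions. The first is which energies occur at a given exponent $\beta<\frac13$. Isett \cite{Is13} showed that the energy of a $C^\beta$ solution lies in $C^{2\beta/(1-\beta)}$. Conversely, after work of Isett and Oh \cite{IO} for $\beta<\frac15$, De Rosa and Tione \cite{DT} realized every positive profile of class $C^{2\beta/(1-\beta)+\gamma}$ with $\gamma>0$. The second question is how close a single non-conservative solution can come to $C^{1/3}$. The best result known to us is that of Isett \cite{Is24}, whose solutions have the spatial modulus of continuity
\begin{equation}\label{e:isett}
h^{1/3}\exp\Big(B\sqrt{\log h^{-1}\,\log\log h^{-1}}\Big).
\end{equation}
They have compact support in time, and their energy is not prescribed.

For \eqref{e:B}, Luo, Tao and Zhang \cite{LTZ} constructed solutions with $v\in C^{\frac1{10}-\eps}_{t,x}$ and any smooth positive energy, when $\theta^0\in\mathrm{span}\{\sin x_2,\cos x_2\}$. Fixed exponents below $\frac13$ have since been obtained for related Boussinesq systems: see \cite{MNY,Ko} for the system without thermal diffusion in three and two dimensions, and \cite{CY} for the diffusive system in three dimensions.

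We take up both of the finer questions for \eqref{e:B}. Let $\bar\theta^0(x_2)=\frac1{2\pi}\int_0^{2\pi}\theta^0(x_1,x_2)\,dx_1$, and call $\theta^0$ \emph{stratified} if $\theta^0=\bar\theta^0$.

\begin{theorem}\label{t:main}
There is an absolute constant $C_*$ with the following property. Let $0<\sigma\le1$ and $\beta=\frac{\sigma}{2+\sigma}$. Assume that $\theta^0\in L^\infty(\T^2)$ has mean zero and that $e\in C^{0,\sigma}([0,1])$ satisfies
\begin{equation}\label{e:threshold}
\min_{[0,1]}e>C_*\|\theta^0-\bar\theta^0\|_{L^\infty}.
\end{equation}
Then \eqref{e:B} has a weak solution such that, for all $t\in[0,1]$,
\[
\int_{\T^2}|v(t,x)|^2dx=e(t),\qquad
\|\theta(t)\|_{L^2}^2+2\int_0^t\|\nabla\theta\|_{L^2}^2ds=\|\theta^0\|_{L^2}^2.
\]
For some constants $C$ and $B$ it satisfies $|v(t,x)-v(t',x')|\le C\omega(|t-t'|+|x-x'|)$, where
\begin{equation}\label{e:omega}
\omega(h)=\begin{cases}h^\beta,&\sigma<1,\\ h^{1/3}\exp\big(B\sqrt{|\log h|}\big),&\sigma=1.\end{cases}
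\end{equation}
If moreover $\theta^0\in C^{2,1/3}$, then for every $0<\alpha<\beta$ we have $p\in C^{2\alpha}_{t,x}$, and $\theta$ lies in the parabolic H\"older space $C^{1,\alpha/2}_tC^{2,\alpha}_x$.
\end{theorem}

For stratified $\theta^0$, which includes the data of \cite{LTZ}, condition \eqref{e:threshold} only asks that $e$ be positive. The next theorem shows that the exponent $\beta$ is optimal and that \eqref{e:threshold} cannot be dropped. Its first part is the argument of \cite{CET,Is13} with a buoyancy term added.

\begin{theorem}\label{t:rigid}
Let $(v,p,\theta)$ be a weak solution of \eqref{e:B} with kinetic energy $E(t)$.

\emph{(i)} Let $v\in L^\infty_tC^\beta_x$. If $0<\beta\le\frac13$, then $E\in C^{0,2\beta/(1-\beta)}$. If $\frac13<\beta<1$, then $E'=2\int\theta\,v\cdot e_2\,dx$, and so $|E'|\le2\|\theta^0\|_{L^2}\sqrt E$.

\emph{(ii)} If $\theta^0$ is not stratified, then $\max E\ge c$, where $c>0$ depends only on $\theta^0$.
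\end{theorem}

Since $\beta=\frac\sigma{2+\sigma}$ means $\sigma=\frac{2\beta}{1-\beta}$, the two theorems give a characterization.

\begin{corollary}\label{c:iff}
Let $0<\beta<\frac13$, and let $\theta^0\in L^\infty$ be stratified with mean zero. A function $e:[0,1]\to(0,\infty)$ is the kinetic energy of a weak solution of \eqref{e:B} with $v\in C^\beta([0,1]\times\T^2)$ if and only if $e\in C^{2\beta/(1-\beta)}([0,1])$.
\end{corollary}

The construction runs forward in time, and this gives non-uniqueness for the Cauchy problem. For $m>0$ and $H\ge3$, set
\[
\mathcal E(\sigma,m,H)=\big\{e:\ m\le e(t)\le Hm,\ \ |e(t)-e(s)|\le H|t-s|^\sigma\ \text{ for }s,t\in[0,1]\big\}.
\]

\begin{theorem}\label{t:causal}
Fix $\sigma$ and $\theta^0$ as in Theorem \ref{t:main}, $m>C_*\|\theta^0-\bar\theta^0\|_{L^\infty}$ and $H\ge3$. The solutions of Theorem \ref{t:main} with $e\in\mathcal E(\sigma,m,H)$ can be chosen so that two of them coincide on $[0,t_0]$ whenever their energies do, for any $t_0\in[0,1]$. In particular, all profiles in this class with the same value $e(0)$ are realized from one initial velocity.
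\end{theorem}

\begin{remark}
Taking $\theta^0=0$ and adding dummy variables, we obtain Euler flows on $\T^d$ for every $d\ge2$. Hence Theorem \ref{t:main} removes the loss $\gamma$ from the result of \cite{DT}. It also removes the factor $\log\log h^{-1}$ from \eqref{e:isett}, with the energy prescribed. We do not reach the endpoint $v\in C^{1/3}$, and we do not treat profiles that vanish somewhere.
\end{remark}

\section{Proof of main results and plan of the paper}

We write $\|f\|_0=[f]_0$ for the supremum norm. For $s>0$, $[f]_s$ is the spatial H\"older seminorm of order $s$, equal to $\|\nabla^sf\|_0$ when $s$ is an integer. For functions of $(t,x)$ these norms include a supremum in time. Matrices carry the Frobenius norm, $S^\circ$ is the trace-free part of $S$, and $(\dv S)^i=\partial_jS^{ij}$. We put $k^\perp=(-k_2,k_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$, and $\PP$ denotes the Leray projector.

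Fix a smooth radial function $\varphi$ supported in $\{|\xi|<1\}$, with $\varphi=1$ for $|\xi|\le\frac12$. Let $P_\kappa$ be the Fourier multiplier $\varphi(\xi/\kappa)$, and let $\Delta_j=P_{2^{j+1}}-P_{2^j}$ for $j\ge0$. The spectrum (spatial Fourier support) of $\Delta_jf$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We denote by $\Theta[v]$ the solution of the temperature equation in \eqref{e:B} with drift $v$; see Lemma \ref{l:heat}.

\begin{definition}
Let $v\in C^1([0,1];C^\infty)$ be divergence free with mean zero, and let $p,R\in C([0,1];C^\infty)$, with $R$ a symmetric matrix field. We say that $(v,p,\theta,R)$ solves the Boussinesq--Reynolds system at frequency $\kappa$ if
\begin{equation}\label{e:BR}
\partial_tv+\dv(v\otimes v)+\nabla p=P_\kappa\theta\,e_2+\dv R,\qquad\theta=\Theta[v],
\end{equation}
and the spectra of $v$ and $R$ lie in $\{|\xi|\le\kappa\}$ and $\{|\xi|\le2\kappa\}$ respectively.
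\end{definition}

Given $K\ge64$ and $F\ge1$, define
\begin{equation}\label{e:param}
\begin{aligned}
&\delta_q=mN^{1-q},&&F_q=FN^{q(1/\sigma-1)}&&\text{if }\sigma<1,\\
&\delta_q=m4^{1-q^2},&&F_q=FK^q&&\text{if }\sigma=1,
\end{aligned}
\end{equation}
where $N=\max\{64,K^{\sigma/(1-\sigma)}\}$. In both cases set
\[
\lambda_q=F_q\,\delta_q^{-1/2}\delta_{q+1}^{-1}.
\]
Then $\delta_q$ decreases, $\delta_1=m$, and for all $q\ge0$
\begin{equation}\label{e:param2}
\delta_{q+2}\le\frac{\delta_{q+1}}{64},\quad 1\le\frac{\delta_{q+1}^2}{\delta_q\delta_{q+2}}\le16,\quad F_{q+1}\ge KF_q,\quad\delta_{q+1}\lambda_{q+1}\ge K\delta_q\lambda_q.
\end{equation}

\begin{proposition}\label{p:iter}
There are absolute constants $\eta,C_*>0$ such that the following holds. Let $\sigma,\theta^0,m,H$ be as in Theorem \ref{t:causal}. One can choose $M,K,F$ so that for every $e\in\mathcal E(\sigma,m,H)$ there are solutions $(v_q,p_q,\theta_q,R_q)$ of the Boussinesq--Reynolds system at frequency $\lambda_q$, $q\ge0$, with $v_0=0$ and
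\begin{gather}
\|R_q\|_0\le\eta\delta_{q+1},\label{e:I1}\\
\|v_q-v_{q-1}\|_0\le M\delta_q^{1/2}\quad(q\ge1),\label{e:I2}\\
\delta_{q+1}\le e(t)-\int_{\T^2}|v_q(t,x)|^2dx\le H\delta_{q+1}\quad(0\le t\le1).\label{e:I3}
\end{gather}
For every $t_0\in[0,1]$, the restriction of $v_q$ to $[0,t_0]$ depends on $e$ only through $e|_{[0,t_0]}$.
\end{proposition}

We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:causal}]
A profile as in Theorem \ref{t:main} belongs to $\mathcal E(\sigma,m,H)$ with $m=\min e$ and $H$ large. By \eqref{e:I2}, $v_q$ converges uniformly to a field $v$ of mean zero. The stream function $\Delta^{-1}\nabla^\perp\cdot(v-v_q)$ tends to zero uniformly, so Lemma \ref{l:heat} gives $\theta_q\to\theta:=\Theta[v]$ in $C([0,1];L^2)$. By \eqref{e:I1}, the limit solves \eqref{e:B} with
\[
p=\Delta^{-1}\partial_2\theta-\Delta^{-1}\dv\dv(v\otimes v).
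\]
Its energy is $e$ by \eqref{e:I3}, and the identity for $\theta$ is part of Lemma \ref{l:heat}. The last assertion of Proposition \ref{p:iter} gives Theorem \ref{t:causal}. It remains to prove the regularity.

\textbf{Velocity.} We claim that $\delta_q^{1/2}\le C\omega(\lambda_q^{-1})$. If $\sigma<1$, then $\lambda_q$ is a constant multiple of $N^{q/(2\beta)}$, so $\delta_q^{1/2}\lambda_q^\beta$ does not depend on $q$. If $\sigma=1$, then $\delta_q^{3/2}\lambda_q=4F(16K)^q$ and $\lambda_q\ge c\,8^{q^2}$. Hence $q\le\sqrt{|\log\lambda_q|}+C$, and the claim holds with $B=\frac13\log(16K)$.

For every $\gamma>0$ we have $\omega(sh)\le C_\gamma s^\beta\max\{s,s^{-1}\}^\gamma\omega(h)$. Consequently
\begin{equation}\label{e:lac}
\sum_j\omega(\mu_j^{-1})\min\{1,\mu_jh\}\le C\omega(h)\qquad\text{whenever }\mu_{j+1}\ge2\mu_j>0.
\end{equation}
Bernstein's inequality gives $[v_q-v_{q-1}]_1\le C\delta_q^{1/2}\lambda_q$. Thus \eqref{e:lac} with $\mu_q=\lambda_q$ shows that $v$, and hence $v\otimes v$, has spatial modulus $C\omega$. We apply $\Delta_j\PP$ to the momentum equation and use that $\theta$ is bounded, to get
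\begin{equation}\label{e:blocks}
\|\Delta_jv\|_0+2^{-j}\|\nabla_{t,x}\Delta_jv\|_0\le C\omega(2^{-j}).
\end{equation}
Now \eqref{e:lac} with $\mu_j=2^j$ gives the modulus in space and time.

\textbf{Temperature and pressure.} Let $\theta^0\in C^{2,1/3}$. The regularity of $\theta$ follows from Lemma \ref{l:heat}, and it implies that $\Delta^{-1}\partial_2\theta$ is Lipschitz in $(t,x)$. Let $u,u'$ be divergence free, with spectra in the annuli of $\Delta_i$ and $\Delta_j$, where $i\le j$. Then
\[
\|\Delta^{-1}\dv\dv(u\otimes u')\|_0\le C(1+j)2^{i-j}\|u\|_0\|u'\|_0.
\]
For $i\ge j-2$ this follows by summing over $O(1+j)$ dyadic blocks. For $i\le j-3$ the product has frequency comparable to $2^j$, and $\dv\dv(u\otimes u')=\tr(\nabla u\nabla u')$. By \eqref{e:blocks}, the function $p_{ij}=\Delta^{-1}\dv\dv(\Delta_iv\otimes\Delta_jv)=p_{ji}$ therefore satisfies, for $\alpha<\alpha'<\beta$,
\[
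\|p_{ij}\|_0+2^{-j}\|\nabla_{t,x}p_{ij}\|_0\le C(1+j)2^{(i-j)(1-\alpha')}2^{-2\alpha'j}.
\]
By interpolation, $\sum_{i,j}p_{ij}$ converges in $C^{2\alpha}_{t,x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
(i) Let $v_\kappa=P_\kappa v$ and $T_\kappa=P_\kappa(v\otimes v)-v_\kappa\otimes v_\kappa$. The tensor $T_\kappa(x)$ is unchanged if the constant $v(x)$ is subtracted from $v$, so $\|T_\kappa\|_0\le C\kappa^{-2\beta}$. Also $[v_\kappa]_1\le C\kappa^{1-\beta}$, and
\[
E-\int|v_\kappa|^2=\int\tr T_\kappa,\qquad
\frac d{dt}\int|v_\kappa|^2=2\int\nabla v_\kappa:T_\kappa+2\int P_\kappa\theta\,v_\kappa\cdot e_2.
\]
If $\beta>\frac13$, let $\kappa\to\infty$. If $\beta\le\frac13$, we obtain $|E(t)-E(s)|\le C\kappa^{-2\beta}+C|t-s|\kappa^{1-3\beta}$ for $\kappa\ge1$, and we take $\kappa=|t-s|^{-1/(1-\beta)}$.

(ii) Choose $\xi\in\Z^2$ with $\xi_1\ne0$ and $\widehat{\theta^0}(\xi)\ne0$, and let $\mu^2=\max E$. Since $\|v\theta\|_{L^1}\le\mu\|\theta^0\|_{L^2}$, the temperature equation gives $\hat\theta(t,\xi)=e^{-|\xi|^2t}\widehat{\theta^0}(\xi)+O(\mu)$. Testing the momentum equation with $\xi^\perp e^{-i\xi\cdot x}$ gives $\xi_1\int_0^1\hat\theta(t,\xi)dt=O(\mu+\mu^2)$. The constants depend only on $\xi$ and $\theta^0$, so $\mu$ is bounded below.
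\end{proof}

\subsection{Outline of the proof of Proposition \ref{p:iter}}
The new velocity has the form
\[
v_{q+1}=v_q+P_{\lambda_{q+1}}(y+w).
\]
Here $w$ is a sum of transported shear waves whose directions take turns in time. The corrector $y$ solves a linearized Euler equation, which converts $R_q$ into the stress of these waves. Separating the directions in time is an idea of Cheskidov and Luo \cite{CL}. The use of the linearized equation, and the transport of the waves by $v_q+y$, are taken from Giri and Radu \cite{GR}.

The parameters \eqref{e:param} allow only a constant factor to be lost in each step. That such a step should give the second modulus in \eqref{e:omega} is suggested by Isett's optimization of parameters in \cite{Is24}. We obtain such a step as follows.

First, we write $y=\PP\dv Z$ and never cut $y$ off in time. The tensor $Z$ stores the stress that has not yet been cancelled, and the amplitudes on each time interval are read off from the value of $Z$ at its left endpoint. This feedback is of the kind used in sigma-delta quantization. It replaces the repeated Newton steps of \cite{GR}, whose number diverges as the exponent approaches $\frac13$. A paraproduct decomposition keeps logarithms out of the equation for $Z$.

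Second, horizontal waves in two horizontal strips serve as an energy reservoir. Their stress is almost divergence free, so their amplitude can be adjusted freely. Passing energy between spatially separated waves is in the spirit of the cutoffs of \cite{BDSV}.

Third, every iterate has bounded spectrum, as in \cite{BSV}. Hence the new stress has to be estimated only in the supremum norm.

Section 3 contains the preliminaries and Section 4 the construction. Sections 5 and 6 estimate the perturbation and the new stress, and Section 7 completes the proof.

\section{Some preliminaries}

From now on $C_0$ denotes an absolute constant, which may change from line to line.

\subsection{Frequency projections}
We use the following standard facts (see \cite[Chapter 2]{BCD}). For $s\ge s'\ge0$,
\[
\|f-P_\kappa f\|_0\le C_s\kappa^{-s}[f]_s,\qquad\|\Delta_jf\|_0\le C_s2^{-js}[f]_s,\qquad[P_\kappa f]_s\le C_{s,s'}\kappa^{s-s'}[f]_{s'}.
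\]
For non-integer $s>0$ one has $[f]_s\le C_s\sup_j2^{js}\|\Delta_jf\|_0$. Consider a multiplier that is homogeneous of degree $d$ and smooth away from the origin. On functions with spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$ it acts as convolution over $\R^2$ with $2^{j(d+2)}\mathcal K(2^j\cdot)$, where $\mathcal K$ is a fixed Schwartz function.

\subsection{Geometric lemma}
Let $\Gamma=\{(0,1),(1,0),(1,-1),(1,1)\}$.

\begin{lemma}\label{l:geo}
There are linear forms $L_k$, $k\in\Gamma$, with $|L_k(S)|\le|S|$, such that for every $\rho\in\R$ and every symmetric matrix $S$
\[
\sum_{k\in\Gamma}(\rho+L_k(S))\,k^\perp\otimes k^\perp=3\rho\,\Id+S.
\]
\end{lemma}
\begin{proof}
Take $S_{11}$, $S_{22}$, $\frac12S_{12}$, $-\frac12S_{12}$, in the order in which $\Gamma$ is listed.
\end{proof}

\subsection{Anti-divergence operator}
As in \cite{LTZ}, for a vector field $f$ of mean zero we set $\mathcal Rf=\nabla g+(\nabla g)^T-(\dv g)\Id$, where $g=\Delta^{-1}f$. This matrix is symmetric and trace free, and $\dv\mathcal Rf=f$. Since $\mathcal R$ is homogeneous of degree $-1$, we have
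\[
\|\mathcal R\Delta_jf\|_0\le C_02^{-j}\|\Delta_jf\|_0\le C_02^{-j/5}\|f\|_{L^{5/2}}.
\]
Summation over $j$ gives
\begin{equation}\label{e:antidiv}
\|\mathcal Rf\|_0\le C_0\|f\|_{L^{5/2}},\qquad\|\mathcal R(f-P_\kappa f)\|_0\le C_0\kappa^{-1}\|f\|_{L^\infty}.
\end{equation}

\subsection{A bilinear estimate}
For a smooth vector field $v$ and a smooth symmetric matrix field $Z$, put
\[
Q(v,Z)=v\cdot\nabla Z-v\otimes\PP\dv Z-\PP\dv Z\otimes v.
\]
The next lemma uses Bony's paraproduct decomposition (see \cite{BCD}) to replace $Q$ by an operator that loses neither a derivative of $Z$ nor a logarithm.

\begin{lemma}\label{l:bil}
There is a bilinear operator $\mathcal B(v,Z)$, with values in symmetric matrix fields, such that $\PP\dv\mathcal B(v,Z)=\PP\dv Q(v,Z)$. For all $\Lambda\ge1$ and all non-integer $s>0$ it satisfies
\begin{align}
\|\mathcal B(v,Z)\|_0&\le C_s\big(\Lambda^{1/2}[v]_{1/2}\|Z\|_0+\Lambda^{-s}[v]_1[Z]_s\big),\label{e:bil0}\\
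[\mathcal B(v,Z)]_s&\le C_s\big([v]_1[Z]_s+[v]_{s+1}\|Z\|_0\big).\label{e:bils}
\end{align}
\end{lemma}
\begin{proof}
Let $Z_j=\Delta_jZ$, $v^{(j)}=P_{2^{j-2}}v$ and $\Pi=\mathcal R\PP\dv$. Define
\[
\mathcal B=\sum_{j\ge0}\mathcal B_j,\qquad\mathcal B_j=\Pi Q(v^{(j)},Z_j)+Q(v-v^{(j)},Z_j).
\]
We have $\PP\dv\Pi=\PP\dv$, and $Q(v,\cdot)$ vanishes on constants. This gives the stated identity.

For any field $u$ we have pointwise $|Q(u,Z_j)|\le C_02^j|u|\,\|Z_j\|_0$. For a constant vector $c$ we have $\PP\dv Q(c,Z_j)=0$, and hence $\Pi Q(c,Z_j)=0$. The spectra of $Q(v^{(j)},Z_j)$ and $Q(c,Z_j)$ lie in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, and $\Pi$ is homogeneous of degree zero. Taking $c=v^{(j)}(x)$, we get
\[
\Pi Q(v^{(j)},Z_j)(x)=\int_{\R^2}2^{2j}\mathcal K(2^jh)\,Q\big(v^{(j)}-c,Z_j\big)(x-h)\,dh.
\]
This is bounded by $C_0[v^{(j)}]_1\|Z_j\|_0$. Therefore
\begin{equation}\label{e:Bj}
\begin{aligned}
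\|\mathcal B_j\|_0&\le C_0\big([v^{(j)}]_1+2^j\|v-v^{(j)}\|_0\big)\|Z_j\|_0\\
&\le C_0\min\big\{[v]_1,\,2^{j/2}[v]_{1/2}\big\}\|Z_j\|_0.
\end{aligned}
\end{equation}
Using the second entry of the minimum for $2^j\le\Lambda$ and the first for $2^j>\Lambda$, we obtain \eqref{e:bil0}.

For \eqref{e:bils} we estimate $\Delta_n\mathcal B$. By \eqref{e:Bj}, the terms with $j\ge n-4$ contribute at most $C_s2^{-ns}[v]_1[Z]_s$. If $j\le n-5$, the spectra of $\Pi Q(v^{(j)},Z_j)$ and $Q(v^{(n)}-v^{(j)},Z_j)$ lie in $\{|\xi|<2^{n-1}\}$. Hence $\Delta_n\mathcal B_j=\Delta_nQ(v-v^{(n)},Z_j)$. These terms contribute at most
\[
C_0\sum_{j\le n-5}2^j\|v-v^{(n)}\|_0\|Z\|_0\le C_s2^{-ns}[v]_{s+1}\|Z\|_0.\qedhere
\]
\end{proof}

\subsection{Transport-diffusion equation}
\begin{lemma}\label{l:heat}
Let $v\in C([0,1]\times\T^2)$ be divergence free. The last line of \eqref{e:B} has a unique solution $\theta=\Theta[v]$ in $C([0,1];L^2)\cap L^2(0,1;H^1)$. Its mean is constant, and
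\[
\|\theta\|_{L^\infty}\le\|\theta^0\|_{L^\infty},\qquad\|\theta(t)\|_{L^2}^2+2\int_0^t\|\nabla\theta\|_{L^2}^2ds=\|\theta^0\|_{L^2}^2.
\]
If $v\in C^\alpha_{t,x}$ and $\theta^0\in C^{2,\alpha}$ with $0<\alpha<1$, then $\theta\in C^{1,\alpha/2}_tC_x^{2,\alpha}$. If $v'=v+\nabla^\perp\Xi$ is also continuous, then
\begin{equation}\label{e:stab}
\|\Theta[v']-\Theta[v]\|_{L^\infty L^2}\le\|\Xi\|_0\|\theta^0\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
All assertions but the last are classical linear parabolic theory \cite[Chapters III and IV]{LSU}. The difference $\vartheta=\Theta[v']-\theta$ vanishes at $t=0$ and solves $\partial_t\vartheta+v'\cdot\nabla\vartheta-\Delta\vartheta=-\nabla^\perp\Xi\cdot\nabla\theta$. We test with $\vartheta$ and use $\int\nabla^\perp(\Xi\vartheta)\cdot\nabla\theta=0$, to find
\[
\frac12\frac d{dt}\|\vartheta\|_{L^2}^2+\|\nabla\vartheta\|_{L^2}^2=\int\Xi\,\nabla^\perp\vartheta\cdot\nabla\theta\le\|\nabla\vartheta\|_{L^2}^2+\frac14\|\Xi\|_0^2\|\nabla\theta\|_{L^2}^2.
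\]
Integration in time and the energy identity for $\theta$ give \eqref{e:stab}.
\end{proof}

\section{Construction of $(v_{q+1},p_{q+1},\theta_{q+1},R_{q+1})$}

Suppose that the iterates up to index $q$ satisfy \eqref{e:I1}--\eqref{e:I3}, with $\eta\le1$. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $\sigma,m,H,M$ and $\|\theta^0\|_{L^\infty}$. The symbols $C$ and $O(\cdot)$ are used in the same sense. These constants do not depend on $q$, $K$, $F$, or on the number $\eps$ introduced next.

\subsection{Conditions on the parameters}
Let $\eps\in(0,1)$ be small in terms of $\sigma,m,H,M,\|\theta^0\|_{L^\infty}$. We assume
\begin{equation}\label{e:cond}
F_q\ge1+m+\delta_{q+2}^{1-1/\sigma},\qquad\lambda_q\ge\eps^{-1},\qquad\lambda_q^{-3/4}\le K^{-1}\delta_{q+2}.
\end{equation}
These conditions are verified in Section 7. We abbreviate $v=v_q$, $R=R_q$, $f_q=P_{\lambda_q}\theta_q\,e_2$, and
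\[
\delta=\delta_{q+1},\quad\Lambda=\lambda_q,\quad D=\delta_q^{1/2}\lambda_q,\quad\tau=\frac\eps D,\quad\lambda=\Big\lfloor\frac{\lambda_{q+1}}8\Big\rfloor,\quad P=P_{\lambda_{q+1}}.
\]
Then $\delta D=F_q$, so $D\ge1$ and $\tau\le\eps$. From \eqref{e:param2} we get
\begin{gather}
\tau\delta\Lambda\le4\eps\delta_{q+2}^{1/2}\le\eps\delta^{1/2},\qquad\tau\delta\Lambda^2\le\eps D,\label{e:rel1}\\
\frac\Lambda\lambda\le\frac{16}K,\qquad\frac{\delta\Lambda}\lambda\le\frac{\delta^{1/2}D}\lambda\le16\frac{F_q}{F_{q+1}}\delta_{q+2}\le\frac{16}K\delta_{q+2}.\label{e:rel2}
\end{gather}

We shall use the norm
\[
\|g\|_*=\|g\|_0+\Lambda^{-7/2}[g]_{7/2}.
\]
Up to absolute constants it is the $C^{3,1/2}(\R^2)$ norm of $g(\cdot/\Lambda)$. Thus $\|gg'\|_*\le C_0\|g\|_*\|g'\|_*$, and $[g]_s\le C_0\Lambda^s\|g\|_*$ for $0\le s\le\frac72$. Bernstein's inequality, \eqref{e:I1}, \eqref{e:I2} and \eqref{e:param2} give
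\begin{equation}\label{e:known}
\|R\|_*\le C_0\eta\delta,\qquad\|v\|_0\lesssim1,\qquad[v]_s\lesssim\sum_{1\le j\le q}\delta_j^{1/2}\lambda_j^s\lesssim D\Lambda^{s-1}\quad(\tfrac12\le s\le5).
\end{equation}
Hence Lemma \ref{l:bil} with $s=\frac72$ yields
\begin{equation}\label{e:Bstar}
\|\mathcal B(v,Z)\|_*\lesssim D\|Z\|_*.
\end{equation}

Let $X_{s,t}(x)$ be the position at time $s$ of the trajectory of $v$ that passes through $x$ at time $t$. For $|s-t|\le2\tau$ and small $\eps$, Lemma \ref{l:flow} and the chain rule give
\begin{equation}\label{e:flow}
\|X_{s,t}-x\|_0+\|\nabla X_{s,t}-\Id\|_*\lesssim\eps,\qquad\|g\circ X_{s,t}\|_*\le C_0\|g\|_*.
\end{equation}
For $l\ge0$ put $t_l=l\tau$ and $I_l=[t_l,t_{l+1}]\cap[0,1]$. When $t_l<1$, let $\Phi_l(t)=X_{t_l,t}$ for $t\in[t_l,t_l+2\tau]\cap[0,1]$. We also set $\Phi_{-1}=\Phi_0$.

\subsection{Regularization of the energy}
Extend $e$ by $e(0)$ to negative times, and define $\ell$ by $H\ell^\sigma=\frac12\delta_{q+2}$. Put $\tilde e(t)=\int e(t-\ell s)\varrho(s)\,ds$, where $\varrho\in C_c^\infty((0,1))$ is a fixed probability density. By \eqref{e:cond},
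\begin{equation}\label{e:etilde}
|\tilde e-e|\le\tfrac12\delta_{q+2},\qquad|\tilde e'|\lesssim\ell^{\sigma-1}\lesssim\delta_{q+2}^{1-1/\sigma}\le\delta D.
\end{equation}

\subsection{Cutoffs in time and space}
Fix $\zeta\in C_c^\infty((0,\frac43))$ with $\zeta=1$ on $[\frac13,1]$ and $\sum_{l\in\Z}\zeta^2(\cdot-l)=1$. Fix also $g_k\in C_c^\infty((\frac13,1))$, $k\in\Gamma$, with pairwise disjoint supports and $\int g_k^2=1$. Set
\[
\zeta_l(t)=\zeta(t/\tau-l)\quad(l\ge-1),\qquad g_{kl}(t)=g_k(t/\tau-l)\quad(l\ge0).
\]
On the support of $g_{kl}$, every $\zeta_{l'}$ with $l'\ne l$ vanishes.

Next fix two smooth periodic functions $b,\chi$ of $x_2\in[-\pi,\pi]$. We require that $b$ be supported in $\{|x_2|\le\frac14\}$, with $\int_{\T^2}b^2=1$. We require that $0\le\chi\le1$, that $\chi=0$ for $|x_2|\le\frac12$, and that $\chi=1$ for $1\le|x_2|\le\pi$. Set
\[
b_l(x)=b(x_2-l\pi),\qquad\chi_l(x)=\chi(x_2-l\pi).
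\]
In each of the pairs
\begin{equation}\label{e:pairs}
(b_l,\ \chi_l),\qquad(b_l,\ b_{l+1}),\qquad(1-\chi_l^2,\ 1-\chi_{l+1}^2),
\end{equation}
the two supports are at distance at least $\frac14$. Finally, let
\[
\rho=c_0\delta,\qquad c_0=\big(96\pi^2\max_k\|g_k\|_0^2\big)^{-1}.
\]

\subsection{Construction of the corrector $y$}
For an amplitude $a(x)$, a vector $k$ and a map $\Phi$, write
\[
\mathcal A(a,k,\Phi)=(a\circ\Phi)^2\,\nabla^\perp(k\cdot\Phi)\otimes\nabla^\perp(k\cdot\Phi).
\]
The reservoir is described by
\[
G=\sum_l\zeta_l^2\mathcal A(b_l,e_2,\Phi_l),\qquad\bar G=\sum_l\zeta_l^2b_l^2\,e_1\otimes e_1,\qquad\nu(t)=\int_{\T^2}\tr G,
\]
where $e_1=(1,0)$. Since $b_l$ depends only on $x_2$, we have $\dv\bar G=0$.

We define a symmetric trace-free field $Z$ on $I_0,I_1,\dots$ in turn, starting from $Z(0)=0$. Suppose that $Z(t_l)$ is known and satisfies
\begin{equation}\label{e:Zl}
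\|Z(t_l)\|_*\le\tfrac12\tau\rho.
\end{equation}
Put
\[
a_{kl}=\chi_l\Big(\rho+\tau^{-1}L_k\big(Z(t_l)\big)\Big)^{1/2},\qquad W=\sum_{k\in\Gamma}g_{kl}^2\,\mathcal A(a_{kl},k,\Phi_l)\quad\text{on }I_l.
\]
On $I_l$ we then solve the following system, which is affine in $Z$:
\begin{gather}
(\partial_t+v\cdot\nabla)Z=\big(\mathcal B(v,Z)-R-W-r\,(G-\bar G)\big)^\circ,\label{e:Z}\\
\nu(t)\,r(t)=\tilde e(t)-2\delta_{q+2}-\int_{\T^2}\big(|v|^2+\tr W-2\nabla v:Z\big)dx.\label{e:r}
\end{gather}

\begin{lemma}\label{l:Z}
There is an absolute constant $\eta_0>0$ such that, if $\eta\le\eta_0$ and $\eps$ is small, then \eqref{e:Zl} holds at every step. The procedure defines $Z\in C^1([0,1];C^\infty)$ and $r\in C^1([0,1])$, and
\[
\|Z\|_*\lesssim\tau\delta,\qquad\|a_{kl}\|_*\le C_0\delta^{1/2},\qquad\tfrac14\delta\le r\le2H\delta,\qquad|r'|\lesssim\delta/\tau.
\]
\end{lemma}

The proof is in Section \ref{s:Z}. We set
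\[
y=\PP\dv Z,\qquad u=v+y,\qquad A=W+rG.
\]
The operator $\PP\dv$ annihilates $\bar G$ and all scalar multiples of $\Id$. Applying it to \eqref{e:Z} and using Lemma \ref{l:bil}, we get
\begin{equation}\label{e:y}
\partial_ty+\PP\dv(v\otimes y+y\otimes v+R+A)=0.
\end{equation}
Together with \eqref{e:BR}, this gives
\begin{equation}\label{e:u}
\partial_tu+\PP\dv(u\otimes u)=\PP f_q+\PP\dv(y\otimes y-A).
\end{equation}
Since $\int v\cdot y=-\int\nabla v:Z$, equation \eqref{e:r} says that
\begin{equation}\label{e:budget}
\int_{\T^2}\big(|v|^2+2v\cdot y+\tr A\big)dx=\tilde e-2\delta_{q+2}.
\end{equation}

\subsection{Construction of the oscillatory perturbation $w$}
Define $\Psi_l$ in the same way as $\Phi_l$, with $u$ in place of $v$. Let $J$ index the quadruples $(\gamma_J,a_J,k_J,l_J)$ of the two forms
\[
(g_{kl},\ a_{kl},\ k,\ l)\qquad\text{and}\qquad\big((r/\delta)^{1/2}\zeta_l,\ \delta^{1/2}b_l,\ e_2,\ l\big).
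\]
Then $A=\sum_J\gamma_J^2\mathcal A(a_J,k_J,\Phi_{l_J})$. Each time lies in the support of at most two of the $\gamma_J$, and Lemma \ref{l:Z} gives
\begin{equation}\label{e:J}
|\gamma_J|\le C_0\sqrt H,\qquad|\gamma_J'|\lesssim\tau^{-1},\qquad\|a_J\|_*\le C_0\delta^{1/2}.
\end{equation}
Write $\Psi_J=\Psi_{l_J}$, $\phi_J=k_J\cdot\Psi_J$ and $\tilde a_J=a_J\circ\Psi_J$. Define
\[
U_J(x)=\frac{\sqrt2\,a_J(x)\sin(\lambda k_J\cdot x)}{\lambda^2|k_J|^2}\,k_J,\qquad\psi=\sum_J\gamma_J\,(\dv U_J)\circ\Psi_J,\qquad w=\nabla^\perp\psi.
\]
We split $w=w_o+w_c$, where the principal part is
\[
w_o=-\sqrt2\sum_J\gamma_J\tilde a_J\sin(\lambda\phi_J)\nabla^\perp\phi_J.
\]

\subsection{The new velocity and the new temperature}
Put
\[
\tilde v=u+w,\qquad v_{q+1}=P\tilde v=v+P(y+w),\qquad\theta_{q+1}=\Theta[v_{q+1}],
\]
and $f_{q+1}=P\theta_{q+1}e_2$. Here and below we use that $P$ fixes $v$, $v\otimes v$ and $f_q$, because $\lambda_{q+1}\ge4\lambda_q$.

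\subsection{The new pressure and the new Reynolds stress}
Let $D_t=\partial_t+u\cdot\nabla$, and let $\nabla^\perp u$ be the matrix with rows $\nabla^\perp u^1$ and $\nabla^\perp u^2$. Because $\dv u=0$, this matrix is symmetric, and $\nabla^\perp D_t\psi=D_tw-w\cdot\nabla u$. Also $w\cdot\nabla u=-\dv(\psi\nabla^\perp u)$. Hence
\begin{equation}\label{e:lin}
\partial_tw+\dv(u\otimes w+w\otimes u)=\nabla^\perp D_t\psi-2\dv(\psi\nabla^\perp u).
\end{equation}
Next set
\[
\tilde A=\sum_J\gamma_J^2\mathcal A(a_J,k_J,\Psi_J),\qquad S=\frac1{4\lambda^2}\sum_J\gamma_J^2\tilde a_J^2\cos(2\lambda\phi_J).
\]
The Airy stress $(\nabla^\perp\otimes\nabla^\perp)S$ is symmetric and divergence free. We define the symmetric matrix fields
\begin{align*}
R^0&=\mathcal R\nabla^\perp D_t\psi,&R^1&=-2\psi\nabla^\perp u,\\
R^2&=w\otimes w-\tilde A-(\nabla^\perp\otimes\nabla^\perp)S,&R^3&=\tilde A-A+y\otimes y,\\
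R^4&=v_{q+1}\otimes v_{q+1}-P(\tilde v\otimes\tilde v),&R^5&=\mathcal R(f_q-f_{q+1}),
\end{align*}
and
\begin{equation}\label{e:newR}
R_{q+1}=P(R^0+R^1+R^2+R^3)+R^4+R^5.
\end{equation}
Note that $f_q$ and $f_{q+1}$ have mean zero, since $\theta^0$ does. By \eqref{e:u} and \eqref{e:lin},
\[
\partial_t\tilde v+\PP\dv(\tilde v\otimes\tilde v)=\PP f_q+\PP\dv(R^0+R^1+R^2+R^3).
\]
Applying $P$, we find $\partial_tv_{q+1}+\PP\dv(v_{q+1}\otimes v_{q+1})=\PP f_{q+1}+\PP\dv R_{q+1}$. With
\[
p_{q+1}=\Delta^{-1}\dv\big(f_{q+1}+\dv(R_{q+1}-v_{q+1}\otimes v_{q+1})\big),
\]
we have a solution of the Boussinesq--Reynolds system at frequency $\lambda_{q+1}$. The conditions on the spectra and the regularity in time are clear from the formulas.

\section{Estimates on the perturbation}

\subsection{Estimate on the stored stress}\label{s:Z}
\begin{proof}[Proof of Lemma \ref{l:Z}]
\textbf{Step 1: The tensors $\mathcal A$ and $G$.} Let $k\in\Gamma$ and $\phi=k\cdot\Phi_l$. For small $\eps$, \eqref{e:flow} gives $|\nabla\phi|\le2$ and
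\begin{equation}\label{e:Aapprox}
\big\|\mathcal A(a,k,\Phi_l)-(a^2\circ\Phi_l)\,k^\perp\otimes k^\perp\big\|_*\lesssim\eps\|a\|_*^2.
\end{equation}
The function $a\circ\Phi_l$ is transported by $v$, and $(\partial_t+v\cdot\nabla)\partial_i\phi=-\partial_iv\cdot\nabla\phi$. Hence
\begin{equation}\label{e:Adot}
\Big|\frac d{dt}\int\tr\mathcal A(a,k,\Phi_l)\Big|\lesssim D\|a\|_0^2.
\end{equation}
The function $g=b_l^2\circ\Phi_l-b_l^2$ satisfies $\|g\|_0\lesssim\eps$ and $\|\nabla g\|_*\lesssim1$. Since $\Lambda^{-1}\le\eps$, it follows that $\|g\|_*\le\|g\|_0+C_0\Lambda^{-1}\|\nabla g\|_*\lesssim\eps$. As $\int\tr\bar G=1$, we conclude that
\begin{equation}\label{e:G}
\|G-\bar G\|_*\lesssim\eps,\qquad|\nu-1|\lesssim\eps,\qquad|\nu'|\lesssim\tau^{-1}.
\end{equation}

\textbf{Step 2: Solution on one interval.} Assume \eqref{e:Zl} for the indices $0,\dots,l$. Then $|L_k(Z(t_l))|\le\frac12\tau\rho$. So $a_{kl}$ is smooth, $a_{kl}^2\le\frac32\rho$, and the chain rule gives $\|a_{kl}\|_*\le C_0\delta^{1/2}$. Therefore, on $I_l$,
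\begin{equation}\label{e:W}
\|W\|_*\lesssim\delta,\qquad0\le\int\tr W\le(2\pi)^2\cdot6\rho\max_k\|g_k\|_0^2=\tfrac14\delta.
\end{equation}
With $r$ given by \eqref{e:r}, equation \eqref{e:Z} is equivalent to
\begin{equation}\label{e:duh}
Z(t)=Z(t_l)\circ\Phi_l(t)+\int_{t_l}^t\big(\mathcal B(v,Z)-R-W-r(G-\bar G)\big)^\circ(s)\circ X_{s,t}\,ds.
\end{equation}
By Lemma \ref{l:bil}, the integrand is an affine function of $Z(s)$ whose linear part is bounded, uniformly in $s,t$, on every H\"older space of non-integer order. Picard iteration thus converges on all of $I_l$ in each of these spaces. It gives a unique solution in $C(I_l;C^\infty)$, which is $C^1$ in time by \eqref{e:Z}.

Let $Y=\sup_{I_l}\|Z(t)\|_*$. From \eqref{e:I3}, \eqref{e:etilde}, \eqref{e:G} and \eqref{e:W} we get $|r|\lesssim\delta+DY$. Inserting this and \eqref{e:known}--\eqref{e:flow} into \eqref{e:duh} gives $Y\lesssim\tau\delta+\tau DY=\tau\delta+\eps Y$. For small $\eps$ we deduce
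\begin{equation}\label{e:Y}
Y\lesssim\tau\delta,\qquad|r|\lesssim\delta,
\end{equation}
with constants independent of $l$.

\textbf{Step 3: The feedback.} Suppose that $t_{l+1}\le1$. We have $\Phi_l(s)\circ X_{s,t}=\Phi_l(t)$ and $\int g_{kl}^2\,dt=\tau$. Moreover, by Lemma \ref{l:geo},
\[
\tau\sum_ka_{kl}^2\,(k^\perp\otimes k^\perp)^\circ=\chi_l^2Z(t_l).
\]
In \eqref{e:duh} at $t=t_{l+1}$, replace $W$ by $\sum_kg_{kl}^2(a_{kl}^2\circ\Phi_l)\,k^\perp\otimes k^\perp$. We obtain
\begin{equation}\label{e:rec}
Z(t_{l+1})=\big((1-\chi_l^2)Z(t_l)\big)\circ\Phi_l(t_{l+1})+\Err_l,\qquad\|\Err_l\|_*\le(C_0\eta+C\eps)\tau\delta.
\end{equation}
Here $R$ contributes $C_0\eta\tau\delta$. The terms $\mathcal B(v,Z)$ and $r(G-\bar G)$, and the error in replacing $W$, each contribute $O(\eps\tau\delta)$, by \eqref{e:Bstar}, \eqref{e:Aapprox}, \eqref{e:G} and \eqref{e:Y}.

By \eqref{e:pairs} and \eqref{e:flow}, the first term on the right of \eqref{e:rec} vanishes on the support of $1-\chi_{l+1}^2$. The same fact at the previous step shows that
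\[
(1-\chi_l^2)Z(t_l)=(1-\chi_l^2)\Err_{l-1},
\]
where $\Err_{-1}=0$. Inserting this into \eqref{e:rec} gives
\[
\|Z(t_{l+1})\|_*\le C_0\|\Err_{l-1}\|_*+\|\Err_l\|_*\le(C_1\eta+C\eps)\tau\delta,
\]
where $C_1$ is absolute. Take $\eta_0=c_0/(4C_1)$ and $C\eps\le c_0/4$. Then \eqref{e:Zl} holds for $l+1$, and the induction closes. Since $W$ vanishes near every $t_l$, the right side of \eqref{e:Z} is continuous on $[0,1]$. Thus $Z$, and then $r$, is $C^1$ in time.

\textbf{Step 4: The reservoir level.} We have $|\int\nabla v:Z|\lesssim D\tau\delta=\eps\delta$. By \eqref{e:I3}, \eqref{e:etilde} and \eqref{e:W},
\[
\delta-\tfrac52\delta_{q+2}-\tfrac14\delta-C\eps\delta\le\nu r\le H\delta+C\eps\delta.
\]
Since $\delta_{q+2}\le\delta/64$ and $|\nu-1|\lesssim\eps$, this gives $\frac14\delta\le r\le2H\delta$ for small $\eps$.

From $\|\Delta_jZ\|_0\lesssim\tau\delta\min\{1,(2^{-j}\Lambda)^{7/2}\}$ we obtain
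\begin{equation}\label{e:yest}
[y]_n\lesssim\sum_j2^{j(n+1)}\|\Delta_jZ\|_0\lesssim\tau\delta\Lambda^{n+1},\qquad n=0,1,2.
\end{equation}
In particular $\|y\|_0\lesssim1$ and $[y]_1\lesssim D$, by \eqref{e:rel1}. Equations \eqref{e:BR} and \eqref{e:y} give
\begin{align*}
\frac d{dt}\int|v|^2&=2\int f_q\cdot v-2\int\nabla v:R,\\
-\frac d{dt}\int\nabla v:Z=\frac d{dt}\int v\cdot y&=\int f_q\cdot y-\int\nabla y:R+\int\nabla v:(R+A).
\end{align*}
In the second line the cubic terms add up to $-\int v\cdot\nabla(v\cdot y)-\frac12\int y\cdot\nabla|v|^2=0$. Both right sides are $O(1+\delta D)=O(\delta/\tau)$. The same bound holds for $\tilde e'$ by \eqref{e:etilde}, and for $\frac d{dt}\int\tr W$ by \eqref{e:Adot}. Differentiating \eqref{e:r} and using \eqref{e:G}, we get $|r'|\lesssim\delta/\tau$.
\end{proof}

\subsection{Estimates on the velocity perturbation}
\begin{lemma}\label{l:w}
For small $\eps$, the summands of $w_o$ have pairwise disjoint supports. On the support of $\gamma_J$ we have
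\begin{gather}
\|\nabla\Psi_J-\Id\|_0\lesssim\eps,\quad|\nabla\phi_J|\le2,\quad[\phi_J]_2\lesssim\Lambda,\quad[\tilde a_J]_n\lesssim\delta^{1/2}\Lambda^n\ \ (n=0,1,2),\label{e:Psi}\\
\Lambda\|\Psi_J-\Phi_{l_J}\|_0+[\Psi_J-\Phi_{l_J}]_1\lesssim\tau^2\delta\Lambda^2.\label{e:PsiPhi}
\end{gather}
Moreover,
\begin{equation}\label{e:west}
\|w_o\|_0\le C_0\sqrt H\,\delta^{1/2},\qquad\|w_c\|_0\lesssim\delta^{1/2}\frac\Lambda\lambda,\qquad\|\psi\|_0\lesssim\frac{\delta^{1/2}}\lambda.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{e:known}, \eqref{e:yest} and \eqref{e:rel1}, we have $\|u\|_0\lesssim1$, $[u]_1\lesssim D$ and $[u]_2\lesssim D\Lambda$. Lemma \ref{l:flow} and \eqref{e:J} then give \eqref{e:Psi}, as well as $\|\Psi_J-x\|_0\lesssim\eps$. Two waves that are active at the same time correspond to one of the first two pairs in \eqref{e:pairs}. Their supports therefore stay disjoint.

The difference $d=\Psi_l-\Phi_l$ vanishes at the initial time of these flows and solves $D_td=-y\cdot\nabla\Phi_l$. By \eqref{e:flow} and \eqref{e:yest},
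\[
\Lambda\|y\cdot\nabla\Phi_l\|_0+[y\cdot\nabla\Phi_l]_1\lesssim\tau\delta\Lambda^2.
\]
Integration along the flow of $u$, over a time at most $2\tau$, gives \eqref{e:PsiPhi}.

Finally, \eqref{e:J} and $\Lambda\le\lambda$ give
\begin{equation}\label{e:U}
[U_J]_n\lesssim\delta^{1/2}\lambda^{n-2}\ \ (n=0,1,2),\qquad\big\|\nabla\dv U_J+\sqrt2\,a_J\sin(\lambda k_J\cdot x)\,k_J\big\|_0\lesssim\delta^{1/2}\frac\Lambda\lambda.
\end{equation}
Now \eqref{e:west} follows from the chain rule, \eqref{e:J} and \eqref{e:Psi}.
\end{proof}

\subsection{Estimate on the temperature perturbation}
\begin{lemma}\label{l:theta}
We have $\|\theta_{q+1}-\theta_q\|_{L^\infty L^{5/2}}\lesssim\Lambda^{-3/4}$.
\end{lemma}
\begin{proof}
We can write $v_{q+1}-v_q=\nabla^\perp\Xi$, with $\Xi=P(\psi+\Delta^{-1}\nabla^\perp\cdot\dv Z)$. By \eqref{e:west}, Lemma \ref{l:Z} and \eqref{e:rel1},
\[
\|\Xi\|_0\lesssim\frac{\delta^{1/2}}\lambda+\sum_j\|\Delta_jZ\|_0\lesssim\Lambda^{-1}+\tau\delta(1+\log\Lambda)\lesssim\Lambda^{-15/16}.
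\]
By Lemma \ref{l:heat}, $\theta_{q+1}-\theta_q$ is $O(\Lambda^{-15/16})$ in $L^2$ and $O(1)$ in $L^\infty$, uniformly in time. We conclude with $\|g\|_{L^{5/2}}\le\|g\|_{L^2}^{4/5}\|g\|_{L^\infty}^{1/5}$.
\end{proof}

\section{Estimate on the Reynolds stress}

\begin{proposition}\label{p:R}
The stress \eqref{e:newR} satisfies
\[
\|R_{q+1}\|_0\lesssim\Big(\eps^2+\frac1{\eps K}\Big)\delta_{q+2}.
\]
\end{proposition}
\begin{proof}
\textbf{Estimate on $R^0$.} The maps $\Psi_J$ preserve area and satisfy $D_t\Psi_J=0$. By the Piola identity,
\[
D_t\psi=\sum_J\gamma_J'\,(\dv U_J)\circ\Psi_J=\dv\sum_J\gamma_J'\,(\nabla\Psi_J)^{-1}\,U_J\circ\Psi_J.
\]
By \eqref{e:J} and \eqref{e:U}, the first expression has gradient $O(\delta^{1/2}/\tau)$. The second is the divergence of a field of size $O(\delta^{1/2}/(\tau\lambda^2))$. Since $\mathcal R\nabla^\perp$ is homogeneous of degree zero,
\[
\|R^0\|_0\lesssim\sum_j\|\Delta_jD_t\psi\|_0\lesssim\frac{\delta^{1/2}}\tau\sum_j\min\{2^{-j},2^j\lambda^{-2}\}\lesssim\frac{\delta^{1/2}D}{\eps\lambda}.
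\]

\textbf{Estimate on $R^1$.} By \eqref{e:west} and $[u]_1\lesssim D$, we have $\|R^1\|_0\lesssim\delta^{1/2}D/\lambda$.

\textbf{Estimate on $R^2$.} The summands of $w_o$ have disjoint supports, so
\[
w_o\otimes w_o-\tilde A=-\sum_J\gamma_J^2\tilde a_J^2\cos(2\lambda\phi_J)\,\nabla^\perp\phi_J\otimes\nabla^\perp\phi_J.
\]
This is exactly the leading term of $(\nabla^\perp\otimes\nabla^\perp)S$. By \eqref{e:Psi}, the other terms coming from an index $J$ are bounded by a constant times
\[
\lambda^{-1}\big(\|\tilde a_J^2\|_0[\phi_J]_2+[\tilde a_J^2]_1\big)+\lambda^{-2}[\tilde a_J^2]_2\lesssim\delta\Lambda/\lambda.
\]
By \eqref{e:west}, $w\otimes w-w_o\otimes w_o$ obeys the same bound. Hence $\|R^2\|_0\lesssim\delta\Lambda/\lambda$.

\textbf{Estimate on $R^3$.} By \eqref{e:J}, \eqref{e:PsiPhi}, \eqref{e:yest} and \eqref{e:rel1},
\[
\|R^3\|_0\lesssim\delta\cdot\tau^2\delta\Lambda^2+(\tau\delta\Lambda)^2\lesssim\eps^2\delta_{q+2}.
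\]

\textbf{Estimate on $R^4$.} Let $z=y+w$, so that $\|z\|_0\lesssim\delta^{1/2}$, and let $T=v\otimes Pz-P(v\otimes z)$. Then
\[
R^4=T+T^{\top}+(Pz\otimes Pz-z\otimes z)+(1-P)(z\otimes z).
\]
Writing $P$ as a convolution, we get $\|T\|_0\lesssim\lambda^{-1}[v]_1\|z\|_0\lesssim\delta^{1/2}D/\lambda$.

Put $z_o=y+w_o$. At each time, $z_o$ is a sum of a bounded number of terms $g\,e^{in\lambda\phi_J}$ with $|n|\le1$ and $\|g\|_0+\Lambda^{-1}[g]_1\lesssim\delta^{1/2}$. Products of different waves vanish. Hence $z_o\otimes z_o$ is such a sum too, with $|n|\le2$ and with $\delta$ in place of $\delta^{1/2}$. All these phases satisfy
\[
|n\lambda\nabla\phi_J|\le4\lambda\le\tfrac12\lambda_{q+1},\qquad[n\lambda\phi_J]_2\lesssim\lambda\Lambda.
\]
Lemma \ref{l:micro} and the bound on $w_c$ now give
\[
\|(1-P)z\|_0\lesssim\delta^{1/2}\Lambda/\lambda,\qquad\|(1-P)(z\otimes z)\|_0\lesssim\delta\Lambda/\lambda.
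\]
Therefore $\|R^4\|_0\lesssim(\delta^{1/2}D+\delta\Lambda)/\lambda$.

\textbf{Estimate on $R^5$.} We have $f_{q+1}-f_q=P(\theta_{q+1}-\theta_q)e_2+P(1-P_\Lambda)\theta_qe_2$. By \eqref{e:antidiv}, Lemma \ref{l:theta} and \eqref{e:cond},
\[
\|R^5\|_0\lesssim\Lambda^{-3/4}\le\delta_{q+2}/K.
\]

The operator $P$ is bounded in the supremum norm by an absolute constant. Adding the six bounds and using \eqref{e:rel2} proves the proposition.
\end{proof}

\section{Proof of Proposition \ref{p:iter}}

\begin{proof}
\textbf{Step 1: Choice of the parameters.} Fix $\eta=\min\{\eta_0,\frac1{200}\}$. By \eqref{e:west}, \eqref{e:yest}, \eqref{e:rel1} and \eqref{e:rel2},
\begin{equation}\label{e:incr}
\|v_{q+1}-v_q\|_0\le\big(C_2\sqrt H+C\eps+CK^{-1}\big)\delta_{q+1}^{1/2},
\end{equation}
where $C_2$ is absolute. Set $M=C_2\sqrt H+1$. All implicit constants are now fixed.

Choose $\eps$ small enough for Sections 4--6, and then $K\ge64$ large, so that
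\[
C\eps+CK^{-1}\le1,\qquad C'\Big(\eps^2+\frac1{\eps K}\Big)\le\eta.
\]
Here $C$ is the constant in \eqref{e:incr} and $C'$ is the one in Proposition \ref{p:R}. This determines the sequence $\delta_q$.

Finally we choose $F$ so large that \eqref{e:cond} holds for all $q$. For the first condition, note that $F_q\ge F$ and that $F\delta_{q+2}^{1-1/\sigma}/F_q$ is bounded independently of $q$ and $F$. For the second, $\lambda_q\ge\lambda_0$, and $\lambda_0$ is proportional to $F$. For the third,
\[
\lambda_q^{-3/4}\delta_{q+2}^{-1}\le F^{-3/4}\,\delta_q^{3/8}\delta_{q+1}^{3/4}\delta_{q+2}^{-1}.
\]
In both cases of \eqref{e:param}, the factor multiplying $F^{-3/4}$ is bounded in $q$, because $\frac38+\frac34>1$.

\textbf{Step 2: Proof of \eqref{e:I1} and \eqref{e:I2}.} With these choices, the two estimates for $q+1$ follow from Proposition \ref{p:R} and \eqref{e:incr}.

\textbf{Step 3: Proof of \eqref{e:I3}.} The matrices $R^0$ and $R^5$ are trace free, and $P$ preserves integrals. Since $\tr\nabla^\perp u=\partial_1u^2-\partial_2u^1$ and $\int\Delta S=0$, we have
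\begin{align*}
\int\tr R^1&=2\int u\cdot w,\\
\int\tr(R^2+R^3)&=\int\big(|w|^2+|y|^2-\tr A\big),\\
\int\tr R^4&=\int\big(|v_{q+1}|^2-|v+y+w|^2\big).
\end{align*}
Adding these identities and using \eqref{e:budget}, we obtain
\[
\int_{\T^2}|v_{q+1}|^2dx=\tilde e-2\delta_{q+2}+\int_{\T^2}\tr R_{q+1}\,dx.
\]
The last integral is at most $4\sqrt2\pi^2\eta\delta_{q+2}\le\frac12\delta_{q+2}$ in absolute value. With \eqref{e:etilde} we get $\delta_{q+2}\le e-\int|v_{q+1}|^2\le3\delta_{q+2}$, which implies \eqref{e:I3} for $q+1$.

\textbf{Step 4: Choice of $(v_0,p_0,\theta_0,R_0)$.} Take
\[
v_0=0,\qquad\theta_0=e^{t\Delta}\theta^0,\qquad R_0=-\mathcal R\big(P_{\lambda_0}e^{t\Delta}(\theta^0-\bar\theta^0)\,e_2\big).
\]
The function $P_{\lambda_0}e^{t\Delta}\bar\theta^0$ does not depend on $x_1$ and has mean zero. It therefore equals $\partial_2p_0$ for a periodic function $p_0(t,x_2)$ of mean zero, and \eqref{e:BR} holds. By \eqref{e:antidiv}, $\|R_0\|_0\le C_3\|\theta^0-\bar\theta^0\|_{L^\infty}$ with $C_3$ absolute. Set $C_*=C_3/\eta$. Since $\delta_1=m$, both \eqref{e:I1} and \eqref{e:I3} hold for $q=0$.

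\textbf{Step 5: Dependence on $e$.} The parameters and the initial quadruple are the same for all $e\in\mathcal E(\sigma,m,H)$. The value $\tilde e(t)$ uses only $e|_{[0,t]}$. The functions $\Phi_l$, $Z$, $\Psi_l$ and $\theta_{q+1}$ are the unique solutions of equations posed forward in time. All other operations are local in time. So for $t_0>0$, the restriction of $(v_{q+1},R_{q+1})$ to $[0,t_0]$ is determined by that of $(v_q,R_q,e)$.

At $t=0$ we have $Z=W=0$, and the flows are the identity. Thus $v_{q+1}(0)$ is determined by $v_q(0)$ and $e(0)$. Induction on $q$ completes the proof.
\end{proof}

\appendix

\section{Estimates for the flow}

The following estimate is standard; compare the transport estimates in \cite{BDIS}.

\begin{lemma}\label{l:flow}
Let $u\in C([0,1];C^\infty)$ satisfy $[u]_j\le L\Lambda^{j-1}$ for $1\le j\le n+1$, and let $X_{s,t}$ be its flow. If $L|s-t|\le1$, then
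\[
\|X_{s,t}-x\|_0\le|s-t|\,\|u\|_0,\qquad[\nabla X_{s,t}-\Id]_j\le C_nL|s-t|\Lambda^j\quad(0\le j\le n).
\]
\end{lemma}
\begin{proof}
The first bound is immediate. For the second, regard $u$ as a field on $\R^2$, and rescale space and time so that $L=\Lambda=1$. Differentiate $\partial_sX_{s,t}=u(s,X_{s,t})$ in $x$. Gr\"onwall's inequality and induction on $j$ show that $\nabla^{j+1}X_{s,t}$, and hence $\partial_s\nabla^{j+1}X_{s,t}$, is bounded by $C_n$ for $j\le n$. Now integrate from $s=t$, where $X_{t,t}$ is the identity.
\end{proof}

\section{Frequency truncation of an oscillating function}

The next lemma is a simple case of the microlocal lemma of Isett and Vicol \cite{IV}.

\begin{lemma}\label{l:micro}
Let $g\in C^1(\T^2)$, and let $\phi\in C^2(\R^2)$ be real valued, with $e^{i\phi}$ periodic and $|\nabla\phi|\le\kappa/2$. Then
\[
\|(1-P_\kappa)(ge^{i\phi})\|_0\le C_0\big(\kappa^{-1}[g]_1+\kappa^{-2}\|g\|_0[\phi]_2\big).
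\]
\end{lemma}
\begin{proof}
The operator $P_\kappa$ is convolution with $\mathcal K_\kappa=\kappa^2\mathcal K(\kappa\,\cdot)$, for a Schwartz function $\mathcal K$. We have $\int\mathcal K_\kappa(h)e^{-ih\cdot\nabla\phi(x)}dh=\varphi(\nabla\phi(x)/\kappa)=1$. By Taylor's formula,
\[
\big|g(x-h)e^{i\phi(x-h)}-g(x)e^{i\phi(x)}e^{-ih\cdot\nabla\phi(x)}\big|\le[g]_1|h|+\|g\|_0[\phi]_2|h|^2.
\]
Integrating against $|\mathcal K_\kappa(h)|$ gives the claim.
\end{proof}

\end{document}
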